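\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\M}{{\mathfrak{m}}}
\newcommand{\barM}{{\overline{\mathfrak{m}}}}
\newcommand{\Cat}{\mathrm{Cat}}

\title{Chapuy's bijection for unicellular maps, via a single tour of the face}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Unicellular maps are the maps obtained by pairing the sides of one polygon.
Chapuy showed that those of genus $g$ with a marked trisection are in
bijection with those of lower genus with an odd number of marked vertices.
The known proofs cut a vertex into three, separate trisections into two types,
and iterate.

We give a short proof that needs none of these steps. The bijection is the
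multiplication by a single odd cycle. To invert it, one walks once around the
face, and cuts a piece off the marked vertex each time one runs into it.

\medskip
\noindent{\bf Keywords:} One-face maps, Trisections, Foata's transformation.
\end{abstract}

\section{Introduction.}

Pairing the sides of a $2n$-gon so as to form a closed orientable surface
draws on that surface a graph with $n$ edges and one face, called a
\emph{unicellular map}. We write $\epsilon_g(n)$ for the number of rooted
unicellular maps with $n$ edges and genus $g$. In genus $0$ they are plane
trees, and $\epsilon_0(n)$ is the Catalan number $\Cat(n)$.

The numbers $\epsilon_g(n)$ were computed by Walsh and Lehman~\cite{WL}, and
again by Harer and Zagier~\cite{HZ}. The combinatorial proofs of the
Harer-Zagier formula in~\cite{Lass,GN} count maps with colored vertices, all
genera together. Working at fixed genus, Chapuy~\cite{Ch} found that a map of
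genus $g$ has $2g$ special half-edges, its \emph{trisections}. His main theorem
says that a certain mapping $\Lambda$ is a bijection from maps of lower genus
with an odd number of marked vertices to maps of genus $g$ with a marked
trisection. It implies the identity
\begin{equation}\label{eq:identity}
2g\cdot\epsilon_g(n)=\sum_{p=0}^{g-1}\binom{n+1-2p}{2g-2p+1}\epsilon_p(n),
\end{equation}
and it is the starting point of the tree model of Chapuy, F\'eray and
Fusy~\cite{CFF}.

The proof in~\cite{Ch} cuts a vertex into three, and uses block diagrams to
follow the resulting change in the order of the half-edges. Trisections fall
into two types, each with its own bijection, and an induction assembles the
two. Chen and Reidys~\cite{CR1} simplified this argument and extended it to
hypermaps. Theirs is the simplest earlier proof we know, and it keeps the three-way cut,
the two cases and the iteration. In~\cite{CR2} they also derived
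\eqref{eq:identity} by computation from the Walsh-Lehman formula, which gives
the identity but not the bijection.

This paper proves Chapuy's theorem, for the same mapping $\Lambda$, without
types, diagrams or induction on the genus. To glue vertices, we write each one
as a word ending with its first visited half-edge, and concatenate the words.
To undo this, we must find the places where the long word should be cut. They
are defined by the tour of the map we are looking for, which is unknown.
However, \emph{each cut is determined by the part of that tour which precedes
it}, so the tour and the cuts can be computed together. This replaces the
analysis of how the order changes, and leaves four short lemmas. Nothing
from the papers above is used in their proofs.

\medskip
\noindent{\bf Borrowed ideas.} The theorem, the mapping $\Lambda$ and
trisections are due to Chapuy, and the case $k=3$ of Lemma~\ref{lem:glue} is
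in~\cite{Ch}. The count in Lemma~\ref{lem:forward} is done as
in~\cite[Section~2]{CR1}. Concatenating cycles in the order of their minima
is Foata's fundamental transformation~\cite{FS}; a variant of it is applied
in~\cite{CFF} to the permutations that decorate trees. Opening a map while
walking around it is a familiar device, see for instance~\cite{Louf}. What we
have not found in earlier work is the one-step form of $\Lambda$, the inverse
procedure of Section~\ref{subsec:slice}, and the proof they provide.

\section{Unicellular maps.}

\subsection{Permutations and tours.}

Permutations are composed from right to left. If $w$ is a word with distinct
letters, $(w)$ denotes the cycle that sends each letter to the next one, and
the last to the first.

\begin{definition}
A (rooted) \emph{unicellular map} with $n\geq1$ edges is a tuple
$\M=(H,\alpha,\sigma,r)$, where $H$ is a set of $2n$ \emph{half-edges},
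$r\in H$ is the \emph{root}, $\alpha$ is a fixed-point-free involution of $H$,
and $\sigma$ is a permutation of $H$ such that $\gamma=\alpha\sigma$ is a
single cycle. The \emph{edges} are the cycles of $\alpha$ and the
\emph{vertices} are the cycles of $\sigma$. The \emph{genus} $g$ is given by
Euler's formula: there are $n+1-2g$ vertices.
\end{definition}

Maps are considered up to relabelling of $H$. Our constructions modify only
$\sigma$, and they commute with relabelling, so we keep $H$, $\alpha$ and $r$
fixed. The \emph{tour} of $\M$ is the word
$r\,\gamma(r)\cdots\gamma^{2n-1}(r)$. We write $x<_\M y$ if $x$ comes before
$y$ in the tour. The \emph{minimum} of a vertex refers to this order.

\subsection{Trisections and forward half-edges.}

\begin{definition}
A half-edge $\tau$ is a \emph{down-step} if $\sigma(\tau)\leq_\M\tau$. It is a
\emph{trisection} if, in addition, $\sigma(\tau)$ is not the minimum of its
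vertex. A half-edge $b$ is \emph{forward} if $b<_\M\alpha(b)$ or
$\alpha(b)=r$.
\end{definition}

\begin{lemma}\label{lem:forward}
A half-edge $\tau$ is a down-step if and only if $\sigma(\tau)$ is forward. In
particular, the minimum of every vertex is forward, and a map of genus $g$ has
$2g$ trisections.
\end{lemma}

\begin{proof}
Let $b=\sigma(\tau)$, so that $\alpha(b)=\gamma(\tau)$. If $\tau$ ends the
tour, it is a down-step and $\alpha(b)=r$. Otherwise $\alpha(b)\neq r$ comes
just after $\tau$, so $b\leq_\M\tau$ is equivalent to $b<_\M\alpha(b)$. This
proves the equivalence. If $b$ is the minimum of its vertex, then
$b\leq_\M\tau$, so $b$ is forward. Finally, the edge containing $r$ has two
forward half-edges and every other edge has one. Of these $n+1$ half-edges,
$n+1-2g$ are minima, and $2g$ remain.
\end{proof}

Marking a trisection $\tau$ thus amounts to marking a forward half-edge
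$b=\sigma(\tau)$ which is not the minimum of its vertex.

\subsection{The gluing operation.}

Let $S$ be a set of $k$ vertices of a unicellular map $\M$, with $k$ odd. Let
$a_1<_\M\dots<_\M a_k$ be their minima, and put $b=a_k$. Write the vertex of
$a_i$ as $(w_i)$, where the word $w_i$ ends with $a_i$. Let $\bar\sigma$ be
obtained from $\sigma$ by the replacement
\[
(w_1)(w_2)\cdots(w_k)\quad\longrightarrow\quad(w_1w_2\cdots w_k).
\]
We put $\barM=(H,\alpha,\bar\sigma,r)$, and say that $(\barM,b)$ is the
\emph{gluing} of $(\M,S)$. Only the images of the last letters change, and
$\bar\sigma(a_i)=\sigma(a_{i+1})$, with indices modulo $k$. With
$\bar\gamma=\alpha\bar\sigma$, this reads
\begin{equation}\label{eq:cycle}
\bar\sigma=\sigma\,(a_1\,a_2\,\cdots\,a_k),\qquad
\bar\gamma=\gamma\,(a_1\,a_2\,\cdots\,a_k).
\end{equation}

\begin{lemma}\label{lem:glue}
The map $\barM$ is unicellular, and $b$ is forward in $\barM$. The tours of
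$\M$ and $\barM$ agree up to and including $a_1$.
\end{lemma}

\begin{proof}
Cut the tour of $\M$ just after each $a_i$, to get blocks $T_0T_1\cdots T_k$.
By~\eqref{eq:cycle}, $\bar\gamma$ runs through each block as $\gamma$ does. It
goes from the end of $T_i$ to the start of $T_{i+2}$ for $i\leq k-2$, and from
the end of $T_{k-1}$ to the start of $T_1$. (If $T_k$ is empty, its start is
understood to be $r$.) Since $k$ is odd, the cycle of $\bar\gamma$ starting at
$r$ is
\[
T_0T_2\cdots T_{k-1}\;T_1T_3\cdots T_k,
\]
which contains every half-edge. By Lemma~\ref{lem:forward}, $b$ is forward in
$\M$, that is, $\alpha(b)\in T_k\cup\{r\}$. As $T_k$ still comes after $b$ in
the new tour, $b$ is forward in $\barM$.
\end{proof}

\section{Inverting the gluing operation.}

\subsection{The slicing operation.}\label{subsec:slice}

Let $\barM=(H,\alpha,\bar\sigma,r)$ be a unicellular map with a forward
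half-edge $b$. Write the vertex of $b$ as $(w)$, where $w$ ends with $b$. In
the following procedure, $h$ is the position of a walker and $u$ is the part
of $w$ that has not been cut off yet.

\begin{definition}
Start with $\sigma:=\bar\sigma$, $u:=w$ and $h:=r$. Repeat these two steps
until the walker comes back to $r$.
\begin{itemize}
\item[\bf i.] If $h$ is a letter of $u$, \emph{cut} $u$ just after $h$: write
$u=u'u''$ with $u'$ ending with $h$, replace the cycle $(u)$ of $\sigma$ by
$(u')(u'')$, and set $u:=u''$. (An empty word gives no cycle.)
\item[\bf ii.] Move to $h:=\alpha\sigma(h)$.
\end{itemize}
The \emph{slicing} of $(\barM,b)$ is the pair $(\M,S)$, where
$\M=(H,\alpha,\sigma,r)$ for the final $\sigma$, and $S$ is the set of cycles
into which $(w)$ has been divided.
\end{definition}

There are finitely many cuts, so $\sigma$ does have a final value. When the
walker leaves $h$, this half-edge is not in $u$, so no later cut changes
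$\sigma(h)$. Therefore \emph{the walker goes once around the cycle $F$ of the
final permutation $\gamma=\alpha\sigma$ that contains $r$}, and the procedure
stops.

\begin{lemma}\label{lem:slice}
The map $\M$ is unicellular, $|S|$ is odd, and the gluing of $(\M,S)$ is
$(\barM,b)$.
\end{lemma}

\begin{proof}
Write $S=\{(w_1),\dots,(w_k)\}$ with $w=w_1\cdots w_k$, and let $a_i$ be the
last letter of $w_i$. Then $a_k=b$, and~\eqref{eq:cycle} holds. The walker made
a cut at each of $a_1,\dots,a_{k-1}$, so these lie on $F$.

Let $x$ be a half-edge outside $F$. Its $\gamma$-cycle avoids
$r,a_1,\dots,a_{k-1}$. By~\eqref{eq:cycle}, the sequences
$x,\gamma(x),\gamma^2(x),\dots$ and $x,\bar\gamma(x),\bar\gamma^2(x),\dots$
therefore coincide until they reach $b$. The second one meets $r$ and the
first one never does, so they do reach $b$, without having met $r$. Hence
\begin{equation}\label{eq:outside}
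x\notin F\quad\Longrightarrow\quad
b\notin F\quad\text{and}\quad r<_\barM x\leq_\barM b .
\end{equation}
Since $b$ is forward in $\barM$, the last inequalities fail for
$x=\alpha(b)$. So $F$ contains $\alpha(b)$, and also
$\gamma^{-1}\alpha(b)=\sigma^{-1}(b)$, which is a letter of $w_k$. The walker
thus visits $w_k$. Its first visit causes a cut, which can only be at the last
letter $b$. So $b\in F$, and~\eqref{eq:outside} gives $F=H$: the map $\M$ is
unicellular.

As $\gamma$ and $\bar\gamma$ are both $2n$-cycles, they have the same sign,
and $k$ is odd by~\eqref{eq:cycle}. The first visit to any $w_i$ causes a cut,
so it takes place at $a_i$, and the cuts are made from left to right. Hence
$a_i$ is the minimum of $(w_i)$ in $\M$, and $a_1<_\M\dots<_\M a_k$. Gluing $S$
therefore restores the cycle $(w_1\cdots w_k)$ and marks $b$.
\end{proof}

\begin{lemma}\label{lem:back}
If $(\barM,b)$ is the gluing of $(\M,S)$, then the slicing of $(\barM,b)$ is
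$(\M,S)$.
\end{lemma}

\begin{proof}
Here $w=w_1\cdots w_k$, with the notation of the gluing. Suppose that the
walker has so far followed the tour of $\M$ and cut off exactly
$w_1,\dots,w_{i-1}$, so that $u=w_i\cdots w_k$. Outside $u$, the current
permutation agrees with that of $\M$. So the walker keeps following the tour
of $\M$ until it meets $u$. This happens at the $<_\M$-smallest letter of $u$,
which is $a_i$, and the next piece cut off is $w_i$. By induction the pieces
are $w_1,\dots,w_k$.
\end{proof}

\subsection{An example in genus $2$.}

Take $H=\{1,\dots,8\}$, $r=1$ and $\alpha=(1\,6)(2\,3)(4\,5)(7\,8)$. The plane
tree $\sigma=(3\,5\,1)(2)(4)(8\,6)(7)$ has tour $1\,2\,3\,4\,5\,6\,7\,8$.
Gluing its five vertices gives $\bar\sigma=(3\,5\,1\,2\,4\,8\,6\,7)$ and $b=7$.
The new map has genus $2$ and tour $1\,3\,4\,7\,2\,5\,6\,8$. Its forward
half-edges other than the minimum $1$ are $7,3,4,6$, and they are sliced as
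follows.
\[
\begin{array}{c|c|c|c}
b&\text{the word $w$ and its cuts}&\text{path of the walker (cuts in bold)}
 &\text{genus obtained}\\ \hline
7&3\,5\,1\mid2\mid4\mid8\,6\mid7
 &\mathbf{1}\,\mathbf{2}\,3\,\mathbf{4}\,5\,\mathbf{6}\,\mathbf{7}\,8&0\\
3&5\,1\mid2\,4\mid8\,6\,7\,3
 &\mathbf{1}\,\mathbf{4}\,\mathbf{3}\,7\,2\,5\,6\,8&1\\
4&8\,6\,7\,3\,5\,1\mid2\mid4
 &\mathbf{1}\,7\,\mathbf{2}\,3\,\mathbf{4}\,5\,6\,8&1\\
6&7\,3\,5\,1\mid2\,4\,8\mid6
 &\mathbf{1}\,\mathbf{8}\,3\,4\,7\,2\,5\,\mathbf{6}&1
\end{array}
\]

\subsection{The main theorem.}

Let $\mathcal{U}^k_p(n)$ be the set of unicellular maps of genus $p$ with $n$
edges and a marked set of $k$ vertices. Let $\mathcal{D}_g(n)$ be the set of
unicellular maps of genus $g$ with $n$ edges and a marked trisection. For odd
$k\geq3$, we define
\[
\Lambda(\M,S)=\big(\barM,\bar\sigma^{-1}(b)\big),
\qquad\text{where $(\barM,b)$ is the gluing of $(\M,S)$.}
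\]

\begin{theorem}[{Chapuy~\cite{Ch}}]\label{thm:main}
For all $n,g\geq1$, the mapping
\[
\Lambda:\ \biguplus_{p=0}^{g-1}\mathcal{U}^{2g-2p+1}_p(n)\longrightarrow
\mathcal{D}_g(n)
\]
is a bijection. Its inverse sends $(\barM,\tau)$ to the slicing of
$(\barM,\bar\sigma(\tau))$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:glue}, \ref{lem:slice} and~\ref{lem:back}, gluing and
slicing are inverse bijections between unicellular maps with an odd set of
marked vertices and unicellular maps with a marked forward half-edge. If
$k=1$, then $\barM=\M$ and $b$ is the minimum of its vertex. If $k\geq3$, it is
not, because $a_1<_\barM b$ by Lemma~\ref{lem:glue}. So, by
Lemma~\ref{lem:forward}, $k\geq3$ exactly when $\bar\sigma^{-1}(b)$ is a
trisection. Finally, gluing removes $k-1$ vertices, so it takes genus $p$ to
genus $g$ exactly when $k=2g-2p+1$.
\end{proof}

In~\cite{Ch} the mapping $\Lambda$ is defined by a sequence of steps, each of
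which multiplies $\sigma$ on the right by a $3$-cycle $(x\,y\,z)$. The first
step uses $(a_{k-2}\,a_{k-1}\,a_k)$, and marks the half-edge $\tau$ that
precedes $a_k$ around the new vertex. In each later step, $x<y$ are the current
minima of the last two unused marked vertices, $z$ is the half-edge that
follows $\tau$ around its vertex, and $\tau$ stays marked.

\begin{lemma}
The two definitions of $\Lambda$ agree.
\end{lemma}

\begin{proof}
Suppose that the steps made so far have produced $\sigma\,(a_i\cdots a_k)$,
with $\tau$ preceding $b=a_k$. This holds after the first step. By
Lemma~\ref{lem:glue} the tour is unchanged up to $a_i$, so the next step uses
$(x\,y\,z)=(a_{i-2}\,a_{i-1}\,a_k)$. Now
\[
(a_i\,\cdots\,a_k)\,(a_{i-2}\,a_{i-1}\,a_k)=(a_{i-2}\,a_{i-1}\,a_i\,\cdots\,a_k).
\]
Also $\tau\notin\{x,y,z\}$, since $\tau$ lies in the vertex of $b$ and differs
from $b$. So $\tau$ still precedes $b$, and the last step
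yields~\eqref{eq:cycle}.
\end{proof}

\section{Enumerative corollaries.}

By Lemma~\ref{lem:forward}, $|\mathcal{D}_g(n)|=2g\cdot\epsilon_g(n)$. By
Euler's formula, $|\mathcal{U}^k_p(n)|=\binom{n+1-2p}{k}\epsilon_p(n)$.
Theorem~\ref{thm:main} therefore gives~\eqref{eq:identity}, and
substituting~\eqref{eq:identity} into itself until the genus is $0$ gives the
closed form of~\cite{Ch}.

\begin{corollary}[\cite{Ch}]
The identity~\eqref{eq:identity} holds for all $n,g\geq1$, and
\[
\epsilon_g(n)=\Cat(n)\sum_{0=g_0<g_1<\dots<g_s=g}\ \prod_{i=1}^s
\frac{1}{2g_i}\binom{n+1-2g_{i-1}}{2(g_i-g_{i-1})+1}.
\]
\end{corollary}

\section{Variants.}

\subsection{Bipartite and labelled maps.}

Gluing keeps the edges and identifies the marked vertices. Hence
Theorem~\ref{thm:main} also holds for maps whose vertices carry colors or
labels subject to a condition along each edge, provided that the marked
vertices share the same color or label. This gives the bipartite and labelled
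versions in~\cite{Ch}.

\subsection{Hypermaps.}

We used that $\alpha$ is a fixed-point-free involution only to count forward
half-edges and to speak of the genus. Let $\alpha$ be any permutation of a
finite set $H$, and consider the permutations $\sigma$ such that $\alpha\sigma$
is a single cycle. The same proofs give a bijection between those with $v$
cycles and a marked trisection, and those with $v+2q$ cycles of which $2q+1$
are marked, where $q$ ranges over the positive integers. This is the extension
obtained by Chen and Reidys~\cite[Section~2]{CR1}.

\begin{thebibliography}{CFF13}

\bibitem[CFF13]{CFF}
G.~Chapuy, V.~F\'eray, and \'E.~Fusy.
A simple model of trees for unicellular maps.
\emph{J. Combin. Theory Ser. A}, 120(8):2064--2092, 2013.

\bibitem[Cha11]{Ch}
G.~Chapuy.
A new combinatorial identity for unicellular maps, via a direct bijective
approach.
\emph{Adv. in Appl. Math.}, 47(4):874--893, 2011. arXiv:1006.5053.

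\bibitem[CR15]{CR2}
R.~X.~F. Chen and C.~M. Reidys.
New formulas counting one-face maps and Chapuy's recursion.
arXiv:1510.05038, 2015.

\bibitem[CR16]{CR1}
R.~X.~F. Chen and C.~M. Reidys.
Plane permutations and applications to a result of Zagier-Stanley and distances
of permutations.
\emph{SIAM J. Discrete Math.}, 30(3):1660--1684, 2016. arXiv:1502.07674.

\bibitem[FS70]{FS}
D.~Foata and M.-P. Sch\"utzenberger.
\emph{Th\'eorie g\'eom\'etrique des polyn\^omes eul\'eriens}.
Lecture Notes in Mathematics 138, Springer, 1970.

\bibitem[GN05]{GN}
I.~P. Goulden and A.~Nica.
A direct bijection for the Harer-Zagier formula.
\emph{J. Combin. Theory Ser. A}, 111(2):224--238, 2005.

\bibitem[HZ86]{HZ}
J.~Harer and D.~Zagier.
The Euler characteristic of the moduli space of curves.
\emph{Invent. Math.}, 85:457--485, 1986.

\bibitem[Las01]{Lass}
B.~Lass.
D\'emonstration combinatoire de la formule de Harer-Zagier.
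\emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 333:155--160, 2001.

\bibitem[Lou18]{Louf}
B.~Louf.
A new family of bijections for planar maps.
arXiv:1806.02362, 2018.

\bibitem[WL72]{WL}
T.~R.~S. Walsh and A.~B. Lehman.
Counting rooted maps by genus. I.
\emph{J. Combin. Theory Ser. B}, 13:192--218, 1972.

\end{thebibliography}
\end{document}
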